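# Optimal decentralized composite optimization over stochastic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhou, Pei, Zhang and Shi solve strongly convex composite problems over a stochastic network in $O(\kappa(1-\beta)^{-2}\log(1/\varepsilon))$ communication rounds and as many gradient steps. Under weaker assumptions we need only $O(\sqrt\kappa\,(1-\beta)^{-1}\log(1/\varepsilon))$ rounds and $O(\sqrt\kappa\log(1/\varepsilon))$ gradient steps. Without strong convexity, their $O(1/t)$ rate at an auxiliary point becomes $O(1/t^2)$ at the agents' own iterates. The condition number may be taken to be that of the average function, at the price of a factor $\log(2M/L)$ in the rounds, where $M$ and $L$ are the local and global smoothness constants. We prove matching lower bounds. This also closes the $\log\kappa$ gap between the known upper and lower bounds for static networks.

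## 1. Problem and results

### 1.1 Setting

A group of $n$ agents minimizes
$$F=f+h,\qquad f=\frac1n\sum_{i=1}^n f_i,$$
over $\mathbb R^m$. Agent $i$ knows $f_i$ and $h$. Let $x^*$ be a minimizer, $F^*=F(x^*)$ and $J=\mathbf 1\mathbf 1^T/n$.

**(A1)** The function $h$ is proper, closed and convex, and $X\supseteq\operatorname{dom}h$ is a convex set. Each $f_i$ is $C^1$ on an open set containing $X$. On $X$, each $f_i$ is convex with $M$-Lipschitz gradient, and $f$ is $\mu$-strongly convex with $L$-Lipschitz gradient. Here $0\le\mu\le L\le M$ and $L>0$.

**(A2)** In round $t$ the agents communicate through a random nonnegative doubly stochastic matrix $P_t$. For some $\beta\in(0,1)$,
$$\big\|\mathbb E[P_t^TP_t\mid\text{past}]-J\big\|\le\beta^2 .$$

Write $\omega=M/L$ and $\kappa=L/\mu$. The setting of [1] is the special case in which $X=\operatorname{dom}h$, $L=M$, every $f_i$ is $\mu$-strongly convex, and the networks are undirected and independent over time.

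### 1.2 Best previous results

The table gives round complexities for $\mu>0$ and $\beta$ near $1$.

| Work | Network | Allows $h$ | Constants | Rounds |
|---|---|---|---|---|
| Liu et al. [1] | stochastic | yes | local | $\frac{M}{\mu(1-\beta)^2}\log\frac1\varepsilon$ |
| Ye, Chang [2] | static | yes | local | $\sqrt{\frac{M}{\mu(1-\beta)}}\log\frac1\varepsilon$ |
| Kovalev et al. [3]; Li, Lin [4] | deterministic, time-varying | no | local | $\frac1{1-\beta}\sqrt{\frac M\mu}\log\frac1\varepsilon$ |
| Ye et al. [5] | static | yes | global | $\sqrt{\frac{\kappa}{1-\beta}}\log(\omega\kappa)\log\frac1\varepsilon$ |
| Rogozin et al. [6] | deterministic, time-varying | no | averaged | $\frac{\sqrt\kappa}{1-\beta}\log^2\frac1\varepsilon$ |

The papers [2] and [4] also obtain accelerated rates for $\mu=0$ in their settings, and [5] allows nonconvex $f_i$. The recent work [7] still pays a second accuracy logarithm when only $f$ is strongly convex.

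For deterministic time-varying networks, Yarmoshik and Klimenko [8] prove the lower bound $\Omega\big(\frac{\sqrt\kappa}{1-\beta}\log\omega\log\frac1\varepsilon\big)$. They credit the static analogue, with $\sqrt{1-\beta}$ in place of $1-\beta$, to a 2026 note (their reference KovKupRog26). They also point out that a gap to the upper bound of [5] remains. It is the term $\log\kappa$.

### 1.3 What is new

1. Under (A1) and (A2), one algorithm uses $O(\sqrt\kappa\log\frac1\varepsilon)$ gradient and proximal steps and
$$O\Big(\frac{\sqrt\kappa}{1-\beta}\,\log(2\omega)\,\log\frac1\varepsilon\Big)$$
rounds, with three vectors per message. It has the corresponding accelerated rate for $\mu=0$. The guarantee holds at the agents' own iterates (Theorems 1 and 2).
2. For static networks and $X=\mathbb R^m$, the factor $1-\beta$ improves to $\sqrt{1-\beta}$. This removes the $\log\kappa$ of [5] for convex $f_i$. The improvement persists under independent link failures (Theorem 2).
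3. These bounds are optimal for span algorithms. The bound in item 1 is optimal even among i.i.d. networks (Theorem 3).
4. For $h=0$, the $\log\kappa$ can be removed even when the $f_i$ are nonconvex, if long messages are allowed as in the model of [8] (Theorem 4).
5. The original algorithm of [1] has an $O(1/t)$ objective rate at its local averaged iterates when $h\ne0$. This was left open in [1] (Proposition 5).

We build on the similar-triangles method [9]. We follow [2, 4, 5] in combining acceleration, gradient tracking and repeated mixing, and [2, 4] in charging tracking errors to Bregman divergences. The main proof adds three ingredients:

- A doubled look-ahead step lets us assume smoothness and convexity only on $\operatorname{dom}h$.
- An inexact model with global constants, in the spirit of [6], has an error term free of $1/\mu$.
- Averaging the estimate function over the agents controls $h$ at the local iterates.

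## 2. Algorithm and main theorem

For $\mathbf u=(u_1,\dots,u_n)$ put
$$\bar u=\frac1n\sum_iu_i,\qquad \|\mathbf u\|_\perp^2=\frac1n\sum_i\|u_i-\bar u\|^2=\min_c\frac1n\sum_i\|u_i-c\|^2,\qquad \hat h(\mathbf u)=\frac1n\sum_ih(u_i).$$
A matrix $Q$ acts by $(Q\mathbf u)_i=\sum_jQ_{ij}u_j$.

A **$\rho$-mixing step** is a random matrix $Q$ such that $Q\mathbf 1=Q^T\mathbf 1=\mathbf 1$ and
$$\mathbb E\big[\|Q\mathbf u\|_\perp^2\mid\text{past}\big]\le\rho^2\|\mathbf u\|_\perp^2$$
for every $\mathbf u$ determined by the past. Under (A2), a product of $r$ consecutive matrices $P_t$ is a nonnegative $\beta^r$-mixing step.

As in [1], fix $x^0\in\operatorname{dom}h$ and a closed convex function $d\ge0$ with $d(x^0)=0$ that is finite and $1$-strongly convex on $\operatorname{dom}h$. An example is $d(x)=\frac12\|x-x^0\|^2$.

**Weights.** Let $\nu=\mu/2$, $A_0=0$, $A_1=1/(8L)$, $\theta_0=1$ and $B_k=1+\nu A_k$. For $k\ge1$ let
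$$\theta_k=\frac1{12}\sqrt{\frac{B_k}{LA_k}},\qquad A_{k+1}=\frac{A_k}{1-\theta_k}.$$
For $k\ge 0$ put $a_k=A_{k+1}-A_k=\theta_kA_{k+1}$.

**Algorithm.** Start with $x_{i,0}=z_{i,0}=x^0$ and $\mathbf w_0=\mathbf s_{-1}=\mathbf g_{-1}=0$. For $k=0,1,\dots$, take a new mixing step $Q_k$ and set
$$
\begin{aligned}
\mathbf y_k&=(1-2\theta_k)\mathbf x_k+2\theta_k\mathbf z_k,\\
g_{i,k}&=\nabla f_i(y_{i,k})-\nu y_{i,k},\\
\mathbf s_k&=Q_k(\mathbf s_{k-1}+\mathbf g_k-\mathbf g_{k-1}),\\
\mathbf w_{k+1}&=Q_k\mathbf w_k+a_k\mathbf s_k,\\
z_{i,k+1}&=\operatorname*{argmin}_z\Big\{\langle w_{i,k+1},z\rangle+A_{k+1}\big(h(z)+\tfrac\nu2\|z\|^2\big)+d(z)\Big\},\\
\mathbf x_{k+1}&=(1-\theta_k)Q_k\mathbf x_k+\theta_k\mathbf z_{k+1}.
\end{aligned}
$$
Each iteration uses one gradient and one subproblem of the same form as in [1]. The three multiplications by $Q_k$ run simultaneously. The doubled look-ahead is the coefficient $2\theta_k$ in the first line, where the usual method has $\theta_k$.

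Define
$$\zeta^2=\frac1n\sum_i\|\nabla f_i(x^0)-\nabla f(x^0)\|^2,\qquad C=\frac32d(x^*)+\frac{\zeta^2}{576M^2}.\tag{1}$$

**Theorem 1.** Assume (A1). Let each $Q_k$ be a $\rho$-mixing step with $\rho\le1/(12\omega^2)$. Suppose that the $Q_k$ are nonnegative or that $X=\mathbb R^m$. Then
$$\mathbb E\sup_{k\ge1}A_k\Big(F(\bar x_k)-F^*+\frac L2\|\mathbf x_k\|_\perp^2\Big)\le C.\tag{2}$$
If the $Q_k$ are nonnegative, then also
$$\mathbb E\sup_{k\ge1}A_k\Big(\frac1n\sum_iF(x_{i,k})-F^*\Big)\le C.\tag{3}$$
For all $k\ge1$,
$$A_k\ge\frac{k^2}{2304L}\exp\Big(\frac{k-1}{34}\sqrt{\frac\mu L}\Big).\tag{4}$$

By strong convexity, the bracket in (2) is at least $\frac{\mu}{2n}\sum_i\|x_{i,k}-x^*\|^2$. By Markov's inequality, each of (2) and (3) also gives an error at most $C/(\delta A_k)$ for all $k$ simultaneously, with probability at least $1-\delta$.

## 3. Proof of Theorem 1

### 3.1 Preliminaries

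The sequence $\theta_k$ is nonincreasing, and $\theta_1^2\le8.5/144<1/16$. Hence
$$\theta_k\le\tfrac14,\quad A_{k+1}\le\tfrac43A_k\quad(k\ge1),\qquad 8LA_{k+1}\theta_k^2\le B_k\quad(k\ge0).\tag{5}$$
For $k\ge2$ we have $1\le\theta_{k-1}/\theta_k\le\sqrt{A_k/A_{k-1}}\le\sqrt{4/3}$. Therefore
$$\tau_k:=\frac{\theta_{k-1}}{2\theta_k(1-\theta_{k-1})}\in\big[\tfrac12,1\big).\tag{6}$$

For $k\ge1$,
$$\sqrt{A_{k+1}}\ge\sqrt{A_k}\,(1+\theta_k/2)\ge\sqrt{A_k}+\frac1{24\sqrt L},$$
so $A_j\ge j^2/(576L)$. Also $A_{k+1}\ge e^{\theta_k}A_k$ and $\theta_k\ge\sqrt{\mu/L}/17$. Using the first bound at $j=\lceil k/2\rceil$ and the second afterwards proves (4).

All $z_{i,k}$, $\bar x_k$ and $\bar y_k$ lie in $\operatorname{dom}h$. If the $Q_k$ are nonnegative, so do all $x_{i,k}$ and $y_{i,k}$; note that $y_{i,0}=x^0$. Thus gradients are evaluated only in $X$.

Mixing preserves averages, so
$$\bar s_k=\bar g_k,\qquad \bar w_k=\sum_{j<k}a_j\bar g_j,\qquad A_k\bar x_k=\sum_{j<k}a_j\bar z_{j+1}.$$
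The map $w_{i,k}\mapsto z_{i,k}$ is the same for all agents. It is $1/B_k$-Lipschitz by strong convexity, which gives
$$\|\mathbf z_k\|_\perp\le\|\mathbf w_k\|_\perp/B_k.\tag{7}$$
By induction, all iterates are square integrable.

We may assume that all gradients are parallel to $\operatorname{aff}X$. To see this, compose each $f_i$ with the orthogonal projection onto $\operatorname{aff}X$. This preserves (A1) and does not increase $\zeta$. It changes each subproblem only by a constant on $\operatorname{dom}h$, so $\mathbf x_k,\mathbf y_k,\mathbf z_k$ are unchanged.

Let $D_i(x,y)=f_i(x)-f_i(y)-\langle\nabla f_i(y),x-y\rangle$. The standard inequality $\|\nabla f_i(x)-\nabla f_i(y)\|^2\le2MD_i(x,y)$ can fail on a proper convex subset of $\mathbb R^m$ [10]. We use the following substitute.

**Lemma A.** Let $x,y\in X$, $\tau\in[\frac12,1)$ and $u=x+\tau(y-x)$. Then
$$\|\nabla f_i(u)-\nabla f_i(y)\|^2\le MD_i(x,y).$$

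*Proof.* We first recall the cocoercivity inequality (see [11]):
$$\|\nabla f_i(u)-\nabla f_i(y)\|^2\le M\langle\nabla f_i(u)-\nabla f_i(y),u-y\rangle .$$
For $u,y$ in the relative interior of $X$, mollify $f_i$ within $\operatorname{aff}X$. The gradient difference of the mollified function is $H(u-y)$, where the averaged Hessian satisfies $0\preceq H\preceq MI$. The inequality follows from $H^2\preceq MH$. Let the mollification vanish, and extend to all of $X$ by continuity.

Now
$$D_i(x,y)=D_i(x,u)+D_i(u,y)+\langle\nabla f_i(u)-\nabla f_i(y),x-u\rangle .$$
The first two terms are nonnegative, and $x-u=\frac\tau{1-\tau}(u-y)$ with $\frac\tau{1-\tau}\ge1$. ∎

### 3.2 A model with global constants

Define
$$e_k(u)=\frac1n\sum_iD_i(u,y_{i,k})\ge0,\qquad \ell_k=f-e_k,\qquad\delta_k=\omega^2L\|\mathbf y_k\|_\perp^2 .$$
The function $\ell_k$ is affine with slope $\bar g_k+\nu\bar y_k$. So $e_k$ is $L$-smooth and $\mu$-strongly convex on $X$. We claim that for $u\in X$,
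$$\frac\nu2\|u-\bar y_k\|^2-\frac{\delta_k}2\le e_k(u)\le L\|u-\bar y_k\|^2+\delta_k.\tag{8}$$

Local smoothness gives $e_k(\bar y_k)\le\delta_k/2$ and $\|\nabla e_k(\bar y_k)\|\le\sqrt{L\delta_k}$. The upper bound follows from $L$-smoothness and Young's inequality. The lower bound follows from
$$0\le e_k\Big(\frac{u+\bar y_k}2\Big)\le\frac12e_k(u)+\frac12e_k(\bar y_k)-\frac\mu8\|u-\bar y_k\|^2 .$$

### 3.3 A pathwise potential inequality

Let $\Delta_k=\bar z_{k+1}-\bar z_k$ and
$$G_k=B_k\|\Delta_k\|^2+A_{k+1}e_k(\bar x_k).$$
Define the scaled disagreements
$$W_k=\frac{\|\mathbf w_k\|_\perp^2}{B_k},\quad U_k=LA_k\|\mathbf x_k\|_\perp^2,\quad Y_k=LA_{k+1}\|\mathbf y_k\|_\perp^2,\quad S_k=\frac{A_{k+1}}L\|\mathbf s_k\|_\perp^2 .$$
Note that $A_{k+1}\delta_k=\omega^2Y_k$.

On $\operatorname{dom}h$ define
$$\Psi_k(u)=d(u)+\sum_{j<k}a_j\Big[\ell_j(u)+\frac\nu2\|u-\bar y_j\|^2+h(u)\Big],\qquad\psi_k=\frac1n\sum_i\Psi_k(z_{i,k}).$$
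The point $z_{i,k}$ minimizes the $B_k$-strongly convex function $\Psi_k+\langle w_{i,k}-\bar w_k,\cdot\rangle$. Hence
$$\Psi_k(u)\ge\Psi_k(z_{i,k})+\langle w_{i,k}-\bar w_k,z_{i,k}-u\rangle+\frac{B_k}2\|u-z_{i,k}\|^2 .$$
Average over $i$. The averaged inner product does not depend on $u$, and by (7) it is at least $-W_k$. Thus
$$\Psi_k(u)\ge\psi_k+\frac{B_k}2\|u-\bar z_k\|^2-W_k.$$
Taking $u=z_{i,k+1}$ and averaging again gives
$$\psi_{k+1}\ge\psi_k+\frac{B_k}2\|\Delta_k\|^2-W_k+a_k\big[\ell_k(\bar z_{k+1})+\hat h(\mathbf z_{k+1})\big].\tag{9}$$
Taking $u=x^*$ and using the lower bound in (8) gives
$$\psi_k\le d(x^*)+A_kF^*+W_k+\frac12\sum_{j<k}a_j\delta_j.\tag{10}$$

For $k\ge1$ let $p_k=(1-2\theta_k)\bar x_k+2\theta_k\bar z_{k+1}\in X$. Then
$$\bar x_{k+1}=\tfrac12(\bar x_k+p_k),\qquad p_k-\bar y_k=2\theta_k\Delta_k.$$
By convexity and (8),
$$e_k(\bar x_{k+1})\le\tfrac12e_k(\bar x_k)+2L\theta_k^2\|\Delta_k\|^2+\tfrac12\delta_k .$$
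Since $\ell_k$ is affine,
$$f(\bar x_{k+1})=(1-\theta_k)\big[f(\bar x_k)-e_k(\bar x_k)\big]+\theta_k\ell_k(\bar z_{k+1})+e_k(\bar x_{k+1}).$$
Combine these, multiply by $A_{k+1}$ and use (5):
$$A_{k+1}f(\bar x_{k+1})\le A_kf(\bar x_k)+a_k\ell_k(\bar z_{k+1})-\frac{A_{k+1}}4e_k(\bar x_k)+\frac{B_k}4\|\Delta_k\|^2+\frac{\omega^2}2Y_k.\tag{11}$$
For $k=0$, (11) follows directly from (8), because $\bar x_1=\bar z_1$, $e_0(\bar x_0)=\delta_0=0$ and $LA_1=1/8$.

Put
$$\Gamma_k=A_k\big(f(\bar x_k)-F^*\big)+\sum_{j<k}a_j\hat h(\mathbf z_{j+1}).$$
By convexity of $h$, $\Gamma_k\ge A_k(F(\bar x_k)-F^*)\ge0$. Sum (9) and (11), use $\psi_0=0$, and apply (10) with $a_j\le A_{j+1}$. The result is
$$\Gamma_k+\frac14\sum_{j<k}G_j\le d(x^*)+\sum_{j\le k}W_j+\omega^2\sum_{j<k}Y_j.\tag{12}$$

### 3.4 Variation of the gradients

For $k\ge2$,
$$p_{k-1}=2\bar x_k-\bar x_{k-1}=\bar x_k+\frac{\theta_{k-1}}{1-\theta_{k-1}}(\bar z_k-\bar x_k)=\bar x_k+\tau_k(\bar y_k-\bar x_k).$$
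So $p_{k-1}$ lies on the half of the segment $[\bar x_k,\bar y_k]$ where Lemma A applies. This is the purpose of the doubled look-ahead.

For $k=1$ put $\tau_1=\frac12$ and $p_0=\bar x_1=\bar y_1$. Then for every $k\ge1$,
$$p_{k-1}=\bar x_k+\tau_k(\bar y_k-\bar x_k),\qquad\|p_{k-1}-\bar y_{k-1}\|\le2\theta_{k-1}\|\Delta_{k-1}\|.$$

Let $u_i=\bar x_k+\tau_k(y_{i,k}-\bar x_k)$. By Lemma A and (6),
$$\|\nabla f_i(y_{i,k})-\nabla f_i(u_i)\|^2\le MD_i(\bar x_k,y_{i,k}).$$
By the triangle inequality,
$$\|u_i-y_{i,k-1}\|\le\|y_{i,k}-\bar y_k\|+2\theta_{k-1}\|\Delta_{k-1}\|+\|y_{i,k-1}-\bar y_{k-1}\|.$$
Since $\nu\le M/2$, it follows that
$$\|\mathbf g_k-\mathbf g_{k-1}\|_\perp\le\sqrt{Me_k(\bar x_k)}+2M\theta_{k-1}\|\Delta_{k-1}\|+\tfrac32M\|\mathbf y_k\|_\perp+\tfrac32M\|\mathbf y_{k-1}\|_\perp .$$
The square of a sum of four terms is at most four times the sum of their squares. With (5), this gives for $k\ge1$
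$$T_k:=\frac{A_{k+1}}L\|\mathbf g_k-\mathbf g_{k-1}\|_\perp^2\le\omega^2\Big[4A_{k+1}e_k(\bar x_k)+4B_{k-1}\|\Delta_{k-1}\|^2+9Y_k+12Y_{k-1}\Big].\tag{13}$$

### 3.5 Absorbing the disagreement

The three vectors multiplied by $Q_k$ are determined before $Q_k$ is drawn. Apply $\|\mathbf a+\mathbf b\|_\perp^2\le2\|\mathbf a\|_\perp^2+2\|\mathbf b\|_\perp^2$ to the updates, and use (5) and (7):
$$
\begin{aligned}
\mathbb EW_{k+1}&\le2\rho^2\,\mathbb EW_k+\tfrac14\mathbb ES_k,\\
\mathbb EU_{k+1}&\le2\rho^2\,\mathbb EU_k+\tfrac14\mathbb EW_{k+1},\\
Y_k&\le2U_k+W_k,\\
\mathbb ES_k&\le\tfrac83\rho^2\,\mathbb ES_{k-1}+2\rho^2\,\mathbb ET_k\qquad(k\ge1).
\end{aligned}
$$
Initially $W_0=U_0=Y_0=0$ and $\mathbb ES_0\le\rho^2\zeta^2/(8L^2)$.

Fix $K$. Let $\mathcal W,\mathcal U$ be the expected sums of $W_k,U_k$ over $0\le k\le K$. Let $\mathcal Y,\mathcal S,\mathcal G$ be the expected sums of $Y_k,S_k,G_k$ over $0\le k<K$. All are finite.

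Since $2\rho^2\le\frac14$, the first three inequalities give
$$\mathcal W\le\tfrac13\mathcal S,\qquad\mathcal U\le\tfrac19\mathcal S,\qquad\mathcal Y\le\tfrac59\mathcal S.$$
Hence
$$\mathcal W+\omega^2\mathcal Y+\tfrac12\mathcal U\le\omega^2\mathcal S.\tag{14}$$
By (12), $\mathcal G\le4d(x^*)+4\omega^2\mathcal S$. The fourth inequality and (13) now give
$$
\begin{aligned}
\mathcal S&\le\frac{\rho^2\zeta^2}{8L^2}+\frac83\rho^2\mathcal S+2\rho^2\omega^2(4\mathcal G+21\mathcal Y)\\
&\le\frac{\rho^2\zeta^2}{8L^2}+32\rho^2\omega^2d(x^*)+58\rho^2\omega^4\mathcal S .
\end{aligned}
$$
As $\rho^2\omega^4\le1/144$, the last term is at most $\mathcal S/2$. Therefore
$$\omega^2\mathcal S\le\frac{\zeta^2}{576M^2}+\frac49d(x^*).$$

The right side of (12) is nondecreasing in $k$. So (12) and (14) yield
$$\mathbb E\max_{k\le K}\big(\Gamma_k+\tfrac12U_k\big)\le d(x^*)+\omega^2\mathcal S\le C.$$
Letting $K\to\infty$ proves (2).

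If the $Q_k$ are nonnegative, Jensen's inequality gives
$$A_{k+1}\hat h(\mathbf x_{k+1})\le A_k\hat h(\mathbf x_k)+a_k\hat h(\mathbf z_{k+1}).$$
Smoothness gives $\frac1n\sum_if(x_{i,k})\le f(\bar x_k)+\frac L2\|\mathbf x_k\|_\perp^2$. Together,
$$A_k\Big(\frac1n\sum_iF(x_{i,k})-F^*\Big)\le\Gamma_k+\tfrac12U_k,$$
which proves (3). ∎

## 4. Round complexity

Define
$$N=1+\min\Big\{\sqrt{LC/\varepsilon},\ \sqrt{L/\mu}\,\log(2+\mu C/\varepsilon)\Big\},$$
where the second entry is $+\infty$ if $\mu=0$. We consider three classes of networks, each with its own cost $r$.

**(a) All networks satisfying (A2).** Put
$$r=\Big\lceil\frac{\log(2\omega)}{\log(1/\beta)}\Big\rceil=O\Big(\frac{\log(2\omega)}{1-\beta}\Big).$$

**(b) Static symmetric networks,** $P_t=P$ with $\|P-J\|\le\beta$. Put
$$r=\Big\lceil\frac{\log(2\omega)}{\operatorname{arcosh}(1/\beta)}\Big\rceil=O\Big(\frac{\log(2\omega)}{\sqrt{1-\beta}}\Big).$$

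**(c) I.i.d. symmetric networks.** Let $\Lambda=I-P_t$ and $\bar\Lambda=\mathbb E\Lambda$. Assume $\bar\Lambda\succeq\gamma(I-J)$ and $\mathbb E[\Lambda\bar\Lambda^\dagger\Lambda]\preceq v\bar\Lambda$, where $0<\gamma\le1\le v$ and $\dagger$ denotes the pseudoinverse. Put
$$r=\sqrt{v/\gamma}\,\log(2\omega).$$

**Theorem 2.** Assume (A1). In cases (b) and (c) assume also $X=\mathbb R^m$. Then $O(N)$ gradient and proximal steps per agent and $O(rN)$ rounds suffice to make the expectation of the bracket in (2) at most $\varepsilon$. In case (a) the same holds for the bracket in (3). Each message contains three vectors, and the implied constants are absolute.

*Proof.* By (4), $A_k\ge C/\varepsilon$ for some $k=O(N)$. It remains to build a $1/(12\omega^2)$-mixing step in $O(r)$ rounds.

In case (a), multiply consecutive matrices $P_t$.

In case (b), use Chebyshev acceleration as in [12]. If $\mathsf T_j$ is the Chebyshev polynomial of degree $j$, then $Q=\mathsf T_j(P/\beta)/\mathsf T_j(1/\beta)$ has $\rho\le1/\cosh(j\operatorname{arcosh}(1/\beta))$.

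In case (c), we use an accelerated randomized iteration of the type studied in [13, 14]. It suffices to treat one coordinate, with input $u\in\mathbb R^n$. Let $\alpha=\sqrt{\gamma/(2v)}$ and start from $x=z=u$. In each round, with that round's $\Lambda$, set
$$y=\frac{x+\alpha z}{1+\alpha},\qquad q=(1-\alpha)z+\alpha y,\qquad x^+=y-\tfrac12\Lambda y,\qquad z^+=q-\frac\alpha\gamma\Lambda y .$$
The output $x$ is a linear function of $u$ that fixes constants and preserves the mean. So assume $u\perp\mathbf 1$, and let $\|z\|_*^2=\gamma z^T\bar\Lambda^\dagger z\le\|z\|^2$. Using $\Lambda^2\preceq2\Lambda$ and the definition of $v$, conditionally on the past,
$$\mathbb E\|x^+\|^2\le\|y\|^2-\tfrac12y^T\bar\Lambda y,\qquad\mathbb E\|z^+\|_*^2\le\|q\|_*^2-2\alpha\langle q,y\rangle+\tfrac12y^T\bar\Lambda y .$$
Moreover $\alpha q=y-(1-\alpha)x$ and $\|q\|_*^2\le(1-\alpha)\|z\|_*^2+\alpha\|y\|^2$. Hence
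$$\mathbb E\big[\|x^+\|^2+\|z^+\|_*^2\big]\le(1-\alpha)\big(\|z\|_*^2+2\langle x,y\rangle-\|y\|^2\big)\le(1-\alpha)\big(\|x\|^2+\|z\|_*^2\big).$$
After $j$ rounds we therefore have $\rho^2\le2(1-\alpha)^j$. ∎

**A bound for every agent.** In case (a), apply to $\mathbf x_k$ the product $Q$ of $\lceil\log n/\log(1/\beta)\rceil$ further matrices $P_t$. Let $\phi_i=F(x_{i,k})-F^*\ge0$. Jensen's inequality gives
$$\max_iF((Q\mathbf x_k)_i)-F^*\le\bar\phi+\|Q\phi-\bar\phi\mathbf 1\|_2.$$
The last term has conditional mean at most $\|\phi\|_2/n\le\bar\phi$. So the expected error of the worst agent is at most $2C/A_k$.

**Independent link failures.** In the Bernoulli model of [1], $\Lambda=\sum_e\xi_eb_eb_e^T$. Here $b_e$ is a weighted incidence vector, and the $\xi_e$ are independent Bernoulli variables with means $p_e\ge p$. From $p_eb_eb_e^T\preceq\bar\Lambda$ we get $p_eb_e^T\bar\Lambda^\dagger b_e\le1$. Therefore
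$$\mathbb E[\Lambda\bar\Lambda^\dagger\Lambda]=\bar\Lambda+\sum_ep_e(1-p_e)(b_e^T\bar\Lambda^\dagger b_e)\,b_eb_e^T\preceq\sum_eb_eb_e^T\preceq\bar\Lambda/p .$$
By Jensen's inequality we may take $\gamma=1-\beta$. Case (c) then applies with $r=\log(2\omega)/\sqrt{p(1-\beta)}$.

## 5. Matching lower bounds

We use the span model of [8, 12], with $h=0$, $x^0=0$ and $d=\frac12\|\cdot\|^2$. Each agent's memory is a linear subspace, initially $\{0\}$. Between rounds, agent $i$ may add any number of gradients of $f_i$ at points of its memory. In round $t$ it may add the entire memory of every $j$ with $(P_t)_{ij}>0$. The algorithm may be randomized and may output any point in the span of all memories.

**Theorem 3.** There are absolute constants $c,c_0>0$ with the following property. Fix $0\le2\mu\le L\le M$ and $C,\varepsilon>0$ with $N\ge c_0$. Fix one of the classes (a), (b), (c), with $\gamma v\le\frac12$ in case (c).

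Then there exist $n$, $m$, an i.i.d. network in that class, and $\mu$-strongly convex quadratics $f_i$ that satisfy (A1) and whose constant (1) is at most $C$. On this instance, any span algorithm that achieves $\mathbb EF(\hat x)-F^*\le\varepsilon$ in $T$ rounds has $T\ge c\,rN$. It also needs at least $cN$ parallel gradient steps.

Splitting Nesterov's chain function between distant agents follows [12, 15], and the factor $\log\omega$ for deterministic networks appears in [8] and the note cited there. The layered network below treats all three classes at once, for all $\beta$ and including $\mu=0$.

**Lemma B.** Let $\beta_0\in(0,1)$ and $\xi=\operatorname{arcosh}(1/\beta_0)$. There is a symmetric stochastic matrix $P$ with $\|P-J\|\le\beta_0$, together with two sets of agents $I_0,I_1$ of size at least $n/(10\omega)$ each, whose graph distance is
$$D\ge\tfrac16\big\lceil\log(2\omega)/\xi\big\rceil .$$

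*Proof.* Choose a rational $q$ with $2\xi\le\log q\le3\xi$. Let $D=\max\{1,\lfloor\log(2\omega)/\log q\rfloor\}$, which satisfies the stated bound. If $q>2\omega$, take $n=2$ and $P=J$.

Otherwise $q^D\le2\omega$. Let $l=\lceil1/\log q\rceil$. Form $2l+D-1$ layers, indexed from $0$, with sizes $n_j$ proportional to $q^j$. Let $R$ be the walk on layers that moves up with probability $q/(1+q)$ and down with probability $1/(1+q)$, staying put when a move is blocked. For agents $i$ in layer $j$ and $i'$ in layer $j'$, put $P_{ii'}=R_{jj'}/n_{j'}$. This matrix is stochastic, and it is symmetric by detailed balance.

An eigenvector of $P$ with nonzero eigenvalue is constant on layers. Its successive differences $\sigma_j$ are transformed by
$$\sigma_j\mapsto\frac{q\sigma_{j+1}+\sigma_{j-1}}{1+q},$$
with zero boundary values. This map is similar to a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt q/(1+q)$. Hence
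$$\|P-J\|\le\frac{2\sqrt q}{1+q}=\frac1{\cosh(\frac12\log q)}\le\beta_0 .$$

Let $I_0$ be the first $l$ layers and $I_1$ the last $l$. Their distance is $D$. Since $q^{l-1}\le e\le q^l$,
$$\frac{|I_1|}n\ge\frac{|I_0|}n=\frac{q^l-1}{q^{2l+D-1}-1}\ge\frac{1-1/e}{e\,q^D}\ge\frac1{10\omega}.\qquad∎$$

*Proof of Theorem 3.* Take $P$ from Lemma B. Independently in each round, let $P_t=P$ with probability $p$ (an *active* round) and $P_t=I$ otherwise. We choose $p$ and $\beta_0$ at the end.

*The functions.* Let $\lambda=L/40$ and $\mu'=\max\{\mu,16\varepsilon/C\}$. For $c_0$ large, $\mu'\le L/2$. Let $s$ be the largest integer strictly below
$$\tfrac12\sqrt{\lambda/\mu'}\,\log\frac{\mu'C}{8\varepsilon}.$$
Considering $\mu C\le16\varepsilon$ and $\mu C>16\varepsilon$ separately shows that this quantity is at least $(N-1)/76$. Thus $s\ge N/100$ for $c_0$ large.

Let $m=2s$. Define $\eta\in(0,1)$ by $\eta+\eta^{-1}-2=\mu'/\lambda$, so that $\log(1/\eta)\le\sqrt{\mu'/\lambda}$. Put
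$$\varphi_0=\tfrac12(x_1-b)^2,\qquad\varphi_j=\tfrac12(x_j-x_{j+1})^2\ \ (1\le j<m),\qquad\varphi_m=\tfrac{1-\eta}2x_m^2 .$$
For $i\in I_\sigma$ with $\sigma\in\{0,1\}$, let
$$f_i=\frac{\mu'}2\|x\|^2+\frac{\lambda n}{|I_\sigma|}\sum_{j\equiv\sigma\ (\mathrm{mod}\ 2)}\varphi_j .$$
All other agents have $f_i=\frac{\mu'}2\|x\|^2$.

Each parity sum has Hessian between $0$ and $2I$. So $f_i$ has smoothness at most $\mu'+20\omega\lambda\le M$, and $f$ has smoothness at most $\mu'+4\lambda\le L$.

The minimizer is $x_j^*=b\eta^j$. Choose $b$ so that $\|x^*\|^2=C$. Then
$$\zeta^2\le\frac n{|I_0|}\|\nabla f(0)\|^2\le10\omega L^2C,$$
so the constant (1) is at most $(\frac34+\frac{10}{576})C\le C$.

Let $E_j$ be the span of the first $j$ coordinate vectors. For $x\in E_s$,
$$F(x)-F^*\ge\frac{\mu'}2\sum_{j>s}(x_j^*)^2=\frac{\mu'C}2\,\frac{\eta^{2s}}{1+\eta^{2s}}\ge\frac{\mu'C}4e^{-2s\sqrt{\mu'/\lambda}}>2\varepsilon.\tag{15}$$

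*Propagation.* A gradient at a point of $E_j$ lies in $E_{j+1}$. With (15), this proves the bound on gradient steps.

Such a gradient can leave $E_j$ only at an agent of $I_{j\bmod2}$. After the first vector outside $E_j$ appears, at least $D$ active rounds must pass before an agent of the other set holds one. Only then can a vector outside $E_{j+1}$ appear. So all memories lie in $E_s$ as long as fewer than $sD$ rounds have been active.

If $T\le sD/(2p)$, Markov's inequality shows that this is the case with probability at least $\frac12$. By (15) the expected error then exceeds $\varepsilon$. Hence
$$T>\frac{ND}{200\,p}.$$

*Choice of network.* It remains to arrange $D/p=\Omega(r)$.

- In case (b), take $p=1$ and $\beta_0=\beta$.
- In case (a) with $\beta\le\frac12$, do the same, and use $\operatorname{arcosh}(1/\beta)\le2\log(1/\beta)$.
- In case (a) with $\beta>\frac12$, take $\beta_0=\frac12$ and $p=\frac43(1-\beta^2)\le\frac83\log(1/\beta)$. Assumption (A2) holds because $1-p+p/4=\beta^2$.
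- In case (c), take $p=1/v$ and $\beta_0=1-\gamma v$. Then $\bar\Lambda\succeq\gamma(I-J)$, $\mathbb E[\Lambda\bar\Lambda^\dagger\Lambda]=v\bar\Lambda$ and $\xi\le2\sqrt{\gamma v}$.

In each case Lemma B gives $D/p=\Omega(r)$. ∎

## 6. Nonconvex local functions

The setting of [5, 8] allows nonconvex $f_i$. The term $\log\kappa$ is unnecessary in the round complexity there too.

**Theorem 4.** Let $h=0$, $X=\mathbb R^m$, $x^0=0$ and $d=\frac12\|\cdot\|^2$. Assume (A1) without convexity of the individual $f_i$. For every $K\ge1$ there is a span algorithm that uses $\lceil K\log_2(32\omega)\rceil$ mixing steps with $\rho=1/12$ and returns points $\hat x_i$ with
$$\mathbb E\,\frac1n\sum_iF(\hat x_i)-F^*\le\frac{3C}{A_K}.$$

Accuracy $\varepsilon$ therefore costs $O(N\log(2\omega)/(1-\beta))$ rounds in class (a) and $O(N\log(2\omega)/\sqrt{1-\beta})$ rounds in class (b). For $\beta\ge\frac12$ this matches Theorem 3.

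*Proof.* We write the whole centralized trajectory as the fixed point of a contraction. The exponentially weighted norm is Bielecki's device from the theory of Picard iteration.

For $g=(g_0,\dots,g_{K-1})\in(\mathbb R^m)^K$, define linear functions of $g$ by $x_0=0$ and
$$z_k=-\frac1{B_k}\sum_{j<k}a_jg_j,\qquad x_{k+1}=(1-\theta_k)x_k+\theta_kz_{k+1},\qquad y_k=(1-2\theta_k)x_k+2\theta_kz_k .$$
Let $\Phi_i(g)_k=\nabla f_i(y_k(g))-\nu y_k(g)$. The one-agent run of our algorithm on $f$ produces a sequence $g^*$ with $g^*=\frac1n\sum_i\Phi_i(g^*)$. By Theorem 1,
$$F(x_K(g^*))-F^*\le C/A_K.$$

By (5) and monotonicity, $\theta_ka_j/B_{k+1}\le\theta_ja_j/B_j\le1/(8L)$ for $j\le k$. Hence
$$\|x_k(g)\|\le\frac1{8L}\sum_{j<k}(k-j)\|g_j\|,\qquad\|y_k(g)\|\le\frac3{8L}\sum_{j<k}(k-j)\|g_j\|.$$
Put $\eta=1/(16\omega)$ and $\|g\|_\eta^2=\sum_k\eta^{2k}\|g_k\|^2$. Then $\sum_{l\ge1}l\eta^l\le1/(8\omega)$. The map $y\mapsto\nabla f_i(y)-\nu y$ is $\frac32M$-Lipschitz. By Young's convolution inequality, each $\Phi_i$ is therefore $\frac18$-Lipschitz in $\|\cdot\|_\eta$. Also
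$$\|x_K(g)\|\le\frac{\eta^{-K}}{64M}\|g\|_\eta .\tag{16}$$

Write $\Phi(\mathbf s)=(\Phi_i(s_i))_i$. The agents run
$$\mathbf s^0=0,\qquad\mathbf s^1=Q_0\Phi(\mathbf s^0),\qquad\mathbf s^{t+1}=Q_t\big(\mathbf s^t+\Phi(\mathbf s^t)-\Phi(\mathbf s^{t-1})\big).$$
By induction, $\bar s^{t+1}=\frac1n\sum_i\Phi_i(s_i^t)$. Let $R_t^2=\mathbb E\frac1n\sum_i\|s_i^t-g^*\|_\eta^2$. Splitting the error into its average and its disagreement gives, for $t\ge1$,
$$R_{t+1}\le\tfrac18R_t+\tfrac1{12}\big(R_t+\tfrac18R_t+\tfrac18R_{t-1}\big)\le\tfrac14\max\{R_t,R_{t-1}\}.$$

For the initial terms, let $G^2=\frac1n\sum_i\|\Phi_i(0)\|_\eta^2$. Then
$$G^2\le\frac{\zeta^2+2L^2d(x^*)}{1-\eta^2}\le(25M)^2C .$$
We have $R_0\le G+R_0/8$ and $R_1\le R_0/8+G/12$, so both are at most $32M\sqrt C$. Therefore $R_t\le64M\sqrt C\,2^{-t}$.

At $t=\lceil K\log_2(32\omega)\rceil$, output $\hat x_i=x_K(s_i^t)$. By (16) and $LA_K\le(4/3)^K$,
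$$L\,\mathbb E\frac1n\sum_i\|\hat x_i-x_K(g^*)\|^2\le L\,4^{-K}C\le C/A_K .$$
Finally, smoothness gives $F(u)-F^*\le2(F(x)-F^*)+L\|u-x\|^2$ for all $u,x$. Apply this with $u=\hat x_i$ and $x=x_K(g^*)$. ∎

This method sends $K$ vectors per message and evaluates $K$ gradients per mixing step, so it is optimal in rounds only. We do not know whether, for nonconvex $f_i$, the optimal round count can be combined with short messages and the optimal gradient count.

## 7. The original algorithm at its local iterates

**Proposition 5.** Assume the hypotheses of [1, Theorem 2] with $\mu=0$. Let $x_i^{(t)}$ be the iterates of [1, Algorithm 1], and let $\tilde x_i^{(T)}=\frac1T\sum_{t=1}^Tx_i^{(t)}$. Then for every agent $i$,
$$\mathbb EF(\tilde x_i^{(T)})-F^*=O(1/T).$$

*Proof.* Here $L=M$, and the step size $a$ of [1] satisfies $aL\le\frac12$. The derivations of (7)–(10) use only the subproblem and the identity $\bar w_t=\sum_{j<t}a_j\bar g_j$. They therefore apply with $a_t=a$, $B_t=1$, $\mathbf y_t=\mathbf z_t=\mathbf x^{(t)}$, and $\mathbf w_t$ equal to the dual variable of [1].

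By (7), $\delta_t\le LW_t$. By (7), (8) and smoothness,
$$\frac1n\sum_if(x_i^{(t+1)})\le\ell_t(\bar x^{(t+1)})+L\|\Delta_t\|^2+LW_t+\frac L2W_{t+1}.$$
Summing (9) and applying (10) gives
$$a\sum_{t=1}^T\Big(\frac1n\sum_iF(x_i^{(t)})-F^*\Big)\le d(x^*)+2\sum_{t\le T}W_t.\tag{17}$$

It remains to show that $\sum_t\mathbb EW_t<\infty$. The last two displays in the proof of [1, Theorem 2] show that, for the auxiliary sequence $y^{(t)}$ of that paper, both $\sum_t\mathbb E\|y^{(t+1)}-y^{(t)}\|^2$ and $\sum_t\mathbb E\|x_i^{(t)}-y^{(t)}\|^2$ are finite. Hence the sequence
$$b_t=\Big(\mathbb E\frac1n\sum_i\|x_i^{(t+1)}-x_i^{(t)}\|^2\Big)^{1/2}$$
is square summable.

Let $\sigma_t=(\mathbb E\|\mathbf s^{(t)}\|_\perp^2)^{1/2}$, where $\mathbf s^{(t)}$ is the tracking variable of [1]. The updates of that algorithm give
$$\sigma_{t+1}\le\beta\sigma_t+Lb_t,\qquad\sqrt{\mathbb EW_{t+1}}\le\beta\big(\sqrt{\mathbb EW_t}+a\sigma_t\big).$$
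Since $\beta<1$, both sequences are square summable. The claim follows from (17), convexity of $F$, and $F\ge F^*$. ∎
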